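\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}

\newcommand{\emp}{\mathsf e}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ord}{\underline{\operatorname{ord}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\sG}{\mathsf G}

\title{Emergence of systems with one-dimensional center: skew-products and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

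\begin{document}

\begin{abstract}
Costa and Poletti proved that partially hyperbolic skew-products with circle fibers over Axiom A diffeomorphisms have low emergence, and raised the question for all partially hyperbolic systems with one-dimensional center. We show that their theorem holds without partial hyperbolicity, for every $C^1$ skew-product and with an explicit constant, and that it fails without the skew-product structure. We construct a $C^\infty$ partially hyperbolic attractor whose center leaves are circles and whose emergence is at least $\exp(\eps^{-1+o(1)})$. The same growth occurs for partially hyperbolic diffeomorphisms of $\T^4$ with one-dimensional center, in every regularity below $C^{1+\mathrm{Lip}}$.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of a chaotic system $F\colon M\to M$ cannot be predicted for long, but one may still hope to describe how they are distributed. The distribution of the first $n$ iterates of $x$ is the \emph{empirical measure}
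\[
\emp_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{F^j(x)},
\]
and the statistical behavior of $x$ is recorded by the set $\acc(\emp_n(x))$ of weak-$*$ accumulation points of this sequence.

In the best situation, the empirical measures of Lebesgue almost every point converge to one of finitely many physical measures. Palis \cite{Pa00} conjectured that this is typical. It holds for Axiom A diffeomorphisms \cite{Bo75,Ru76}, for partially hyperbolic systems with mostly contracting or mostly expanding center \cite{BV00,ABV00}, and for generic partially hyperbolic skew-products with circle fibers \cite{VY13}. In general, however, convergence may fail almost everywhere, even when the center is one-dimensional \cite{CYZ20}.

Berger \cite{Be17} proposed to quantify statistical complexity by the \emph{emergence} $\cE(F)(\eps)$, the number of measures needed to describe typical orbits with mean error $\eps$. The emergence is \emph{low} if it is bounded by a power of $\eps^{-1}$, and \emph{high} otherwise. High emergence has been obtained from elliptic behavior, homoclinic tangencies and critical points; see \cite{BB21,BBi23} and the survey \cite{Be26}.

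In the opposite direction, Costa and Santiago \cite{CS26} proved that $C^2$ circle maps without critical points have emergence of order zero. Costa and Poletti \cite{CP26} then obtained the bound $O(\eps^{-1})$ for $C^{1+}$ partially hyperbolic skew-products with circle fibers over Axiom A diffeomorphisms. Their work is motivated by the following question.

\emph{Does every partially hyperbolic system with one-dimensional center have low emergence?}

We show that one of the two hypotheses of their theorem can be removed and that the other cannot.

\begin{ltheorem}\label{thm:low}
Every $C^1$ skew-product with circle fibers over a $C^{1+}$ Axiom A diffeomorphism, partially hyperbolic or not, has emergence $O(\eps^{-1})$.
\end{ltheorem}

\begin{ltheorem}\label{thm:high}
There is a $C^\infty$ partially hyperbolic attractor with one-dimensional center and high emergence. There is also a partially hyperbolic diffeomorphism of $\T^4$, of class $C^{1+\alpha}$ for every $\alpha<1$, with one-dimensional center and high emergence.
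\end{ltheorem}

For Theorem~\ref{thm:low} we keep the idea of \cite{CP26} that ordered invariant graphs, joined by segments, form a curve of measures of finite length. The description of invariant measures by graphs goes back to Furstenberg \cite{Fu61}. The holonomies and the invariance principle used in \cite{CP26} require domination, and we replace them by a one-dimensional shadowing lemma.

For Theorem~\ref{thm:high} we build a circle map, and a random walk on the circle, with many attracting itineraries whose statistics are far apart. Counting such statistics with a Hamming cube is an idea of Berger and Bochi \cite{BB21}. Spreading a large distortion along a long orbit of short intervals is classical in low regularity; see \cite{Pi77,Ts95}. To reach the class $C^\infty$, we instead let the random walk reuse a very small distortion many times. We then realize the walk as an attractor, using a branched manifold in the manner of Williams \cite{Wi74}. The unstable expansion of this attractor depends on the center coordinate, as in the fast-slow systems of \cite{DL16}.

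The precise statements are given in the next section.

\section{Definitions and Statements}

Let $M$ be a compact Riemannian manifold, possibly with corners, let $\Leb$ be its normalized volume, and let $F\colon M\to M$ be continuous. The space $\Prob(M)$ of probability measures carries the Wasserstein distance $W_1(\mu,\nu)$, the infimum of the mean distance over all couplings of $\mu$ and $\nu$. The emergence $\cE(F)(\eps)$ is the least cardinality of a set $\cN\subset\Prob(M)$ such that
\[
\limsup_{n\to\infty}\int W_1(\emp_n(x),\cN)\,d\Leb(x)\le\eps .
\]
Its \emph{lower order} is
\[
\ord(F):=\liminf_{\eps\to0}\frac{\log\log\cE(F)(\eps)}{-\log\eps}.
\]
Thus $\ord(F)\ge1$ means that $\cE(F)(\eps)\ge\exp(\eps^{-1+o(1)})$.

A compact invariant set of a diffeomorphism is \emph{partially hyperbolic} if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ whose uniform exponential growth rates lie in three disjoint intervals, in this order, with $E^s$ contracted and $E^u$ expanded. The diffeomorphism is partially hyperbolic if the whole manifold is. We will use the following standard fact \cite{HPS77}.

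\begin{lemma}\label{lem:triangular}
Let $E'\subset E$ be continuous invariant bundles of an invertible linear cocycle over a compact set. If the uniform growth rates on $E'$ and on $E/E'$ lie in disjoint intervals, then $E'$ has a continuous invariant complement in $E$.
\end{lemma}

Indeed, the cocycle acts affinely on the space of continuous complements, and a positive or negative iterate of this action is a contraction.

Let $N$ be a compact manifold and $\Sone=\R/\Z$. By a \emph{skew-product} over a diffeomorphism $f$ of $N$ we mean a map
\[
F(x,t)=(f(x),f_x(t)),\qquad (x,t)\in N\times\Sone,
\]
where each $f_x$ is an orientation-preserving $C^1$ diffeomorphism, $f_x(t)$ is H\"older in $(x,t)$, and $f_x'(t)$ is continuous in $(x,t)$. These conditions hold when $F$ is a $C^1$ diffeomorphism of this form that preserves the orientation of the fibers. No domination is assumed. We use the product metric.

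Two points $x,x'\in N$ are \emph{exponentially asymptotic} if $d(f^nx,f^nx')\le Ce^{-\gamma n}$ for some $C,\gamma>0$ and all $n\geq0$. We only need the following property of the base.
\begin{itemize}
\item[(H)] There are ergodic measures $m_1,\dots,m_r$ such that, if $Y$ is a Borel set of full measure for all of them, then Lebesgue almost every point is exponentially asymptotic to a point of $Y$.
\end{itemize}
A $C^{1+}$ Axiom A diffeomorphism satisfies (H) with the SRB measures of its $r$ attractors. Indeed, the basins of the attractors have full volume, each $m_i$ has full support in its attractor and unstable conditionals equivalent to volume, and the stable foliation is absolutely continuous \cite{Bo75,Ru76}. Every ergodic volume-preserving diffeomorphism also satisfies (H), with $r=1$.

\begin{ltheorem}\label{thm:upper}
Let $F$ be a skew-product over a map satisfying {\rm(H)}. There are $r$ closed curves in $\Prob(N\times\Sone)$, each of length at most $1$, with the following property. For Lebesgue almost every $x$ and every $t$, the set $\acc(\emp_n(x,t))$ lies in a segment of one of these curves whose endpoints are ergodic measures, possibly equal. Moreover, for every $\eps>0$,
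\[
\cE(F)(\eps)\le r\Big\lceil\frac1{2\eps}\Big\rceil .
\]
\end{ltheorem}

This implies Theorem~\ref{thm:low}. The exponent is optimal, since $f\times\id$ has emergence at least $1/(4\eps)$. Theorem~\ref{thm:high} is contained in the next two results.

\begin{ltheorem}\label{thm:smooth}
There are a compact manifold with corners $V$ and a $C^\infty$ embedding $F\colon V\to\operatorname{int}V$ such that:
\begin{enumerate}[label=(\roman*)]
\item the attractor $\cA=\bigcap_{n\geq0}F^n(V)$ is partially hyperbolic, with $\dim E^c=\dim E^u=1$;
\item $\cA$ is the union of an invariant family of $C^1$ circles tangent to $E^c$;
\item $\ord(F)\ge1$.
\end{enumerate}
\end{ltheorem}

\begin{ltheorem}\label{thm:torus}
Let $\omega$ be a concave modulus of continuity with $\omega(u)/u\to\infty$ as $u\to0$. Then there are:
\begin{enumerate}[label=(\roman*)]
\item a $C^{1+\omega}$ local diffeomorphism $T$ of the circle, $C^\infty$ outside one point, with $\ord(T)\ge1$;
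\item a $C^{1+\omega}$ partially hyperbolic diffeomorphism $F$ of $\T^4$ with $\dim E^c=1$ and $\ord(F)\ge1$.
\end{enumerate}
\end{ltheorem}

Order $1$ is the largest possible for a circle map \cite{BB21}. So item (i) shows that the conclusion of \cite{CS26} fails as badly as it can for every modulus weaker than Lipschitz.

One case is not decided here. The example of Theorem~\ref{thm:smooth} is partially hyperbolic on an attractor, and that of Theorem~\ref{thm:torus} is not $C^2$. We do not know whether a $C^2$ diffeomorphism that is partially hyperbolic on a whole closed manifold, with one-dimensional center, can have high emergence.

\section{Invariant graphs of skew-products}\label{sec:graphs}

Let $F$ be a skew-product on $M=N\times\Sone$ and let $m$ be an ergodic measure of $f$. Fix an ergodic measure $\mu^0$ of $F$ that projects to $m$. We describe each fiber from the viewpoint of a $\mu^0$-typical point. For $p=(x,t)$ and $u\in\R$, choose lifts to $\R$ and set
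\[
G_p(u)=\tilde f_x(\tilde t+u)-\tilde f_x(\tilde t),\qquad G(p,u)=(Fp,G_p(u)),\qquad \Pi(p,u)=(x,t+u).
\]
The map $G_p$ does not depend on the lifts. It is increasing, fixes $0$ and commutes with $u\mapsto u+1$. Also $\Pi\circ G=F\circ\Pi$.

An \emph{invariant graph} is a bounded Borel function $\phi\colon M\to\R$ with $\phi(Fp)=G_p(\phi(p))$ for $\mu^0$-almost every $p$. Let $S\subset\R$ be the set of means $\int\phi\,d\mu^0$ of invariant graphs.

\begin{lemma}\label{lem:graphs}
\begin{enumerate}[label=(\roman*)]
\item For each $s\in S$ there is an essentially unique invariant graph $\phi_s$ with mean $s$. If $s<s'$, then $\phi_s<\phi_{s'}$ almost everywhere.
\item The set $S$ is closed and $0\in S=S+1$.
\item The compactly supported ergodic measures of $G$ that project to $\mu^0$ are the measures $\hat\mu_s:=(\id,\phi_s)_*\mu^0$, $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For two invariant graphs, the sets $\{\phi<\phi'\}$ and $\{\phi>\phi'\}$ are invariant. Ergodicity gives (i).

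Adding an integer to an invariant graph gives another one, and $0$ is an invariant graph. A convergent sequence in $S$ has a monotone subsequence. The corresponding graphs are monotone and lie between two integers, so they converge to an invariant graph with the limiting mean. This gives (ii).

Each $\hat\mu_s$ is isomorphic to $\mu^0$, hence ergodic. Conversely, let $\hat\nu$ be a measure as in (iii), with disintegration $\hat\nu_p$. Since $F$ is invertible, $(G_p)_*\hat\nu_p=\hat\nu_{Fp}$ almost everywhere. So the least median $\phi(p)$ of $\hat\nu_p$ is an invariant graph. The sets $\{u\le\phi(p)\}$ and $\{u\ge\phi(p)\}$ are invariant and have measure at least $1/2$. Both therefore have full measure, and $\hat\nu$ is carried by the graph of $\phi$.
\end{proof}

For $s\in S$, let $\Gamma(s):=\Pi_*\hat\mu_s$, an ergodic measure of $F$. Extend $\Gamma$ affinely to each component of $\R\setminus S$.

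\begin{lemma}\label{lem:curve}
The map $\Gamma\colon\R\to\Prob(M)$ is $1$-periodic and $1$-Lipschitz.
\end{lemma}

\begin{proof}
Periodicity follows from $\phi_{s+1}=\phi_s+1$. For $s<s'$ in $S$, coupling the two graphs over the same point $p$ gives
\[
W_1(\Gamma(s),\Gamma(s'))\le\int(\phi_{s'}-\phi_s)\,d\mu^0=s'-s .
\]
By convexity of $W_1$, the same bound holds on the closure of each component of $\R\setminus S$. The triangle inequality gives the general case.
\end{proof}

\section{An upper bound for the emergence of \texorpdfstring{$F$}{F}}

Lebesgue typical points of the base need not be typical for $m$; they are only exponentially asymptotic to typical points. The next lemma shows that invariant graphs survive this perturbation, whatever their Lyapunov exponent. An \emph{orbit} of a sequence of maps $(G_n)$ is a sequence with $v_{n+1}=G_n(v_n)$.

\begin{lemma}\label{lem:shadow}
Let $G_n$ be increasing $C^1$ diffeomorphisms of $\R$ such that the functions $\log G_n'$ are uniformly equicontinuous. Let $H_n$ be increasing homeomorphisms with $\|H_n-G_n\|_\infty\le Ce^{-\gamma n}$, $\gamma>0$. If $(v_n)$ is an orbit of $(G_n)$ and $\frac1n\sum_{j<n}\log G_j'(v_j)\to\lambda\in\R$, then $(H_n)$ has an orbit $(u_n)$ with $u_n-v_n\to0$.
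\end{lemma}

\begin{proof}
Choose $\beta\in(0,\gamma)$ with $\beta\ne-\lambda$, and put
\[
r_n=e^{-(\lambda+\beta)n}\prod_{j<n}G_j'(v_j)=e^{-\beta n+o(n)} .
\]
Then $r_n\to0$, $e^{-\gamma n}=o(r_{n+1})$ and $G_n'(v_n)r_n=e^{\lambda+\beta}r_{n+1}$. Hence
\[
H_n(v_n\pm r_n)=v_{n+1}\pm(e^{\lambda+\beta}+o(1))\,r_{n+1}.
\]
Let $J_n=[v_n-r_n,v_n+r_n]$. Since $e^{\lambda+\beta}\neq1$, either $H_n(J_n)\subset J_{n+1}$ for all large $n$, or $H_n(J_n)\supset J_{n+1}$ for all large $n$. In both cases some orbit stays in $J_n$ for all large $n$; in the second case it is given by nested intervals. We extend it back to $n=0$ using the maps $H_n^{-1}$.
\end{proof}

\begin{proposition}\label{prop:segment}
There is a Borel set $Y\subset N$ with $m(Y)=1$ and the following property. If $x'$ is exponentially asymptotic to a point of $Y$ and $t'\in\Sone$, then there are $a\le b$ in $S$ with $(a,b)\cap S=\emptyset$ and $\acc(\emp_n(x',t'))\subset\Gamma([a,b])$.
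\end{proposition}

\begin{proof}
Fix a countable dense subset $S_0=S_0+1$ of $S$, and versions of the graphs with $\phi_{s+1}=\phi_s+1$. By Lusin's theorem there are compact sets $K_i\subset M$, with $\mu^0(K_i)>1-1/i$, on which all $\phi_s$, $s\in S_0$, are continuous. For $\mu^0$-almost every $p$, writing $p_n=F^np$ and $G_n=G_{p_n}$, the following hold for all $s\in S_0$ and all $i$:
\begin{itemize}
\item $(\phi_s(p_n))_n$ is an orbit of $(G_n)$;
\item the Birkhoff averages at $p$ of $\phi_s$, of $q\mapsto\log G_q'(\phi_s(q))$, of $\mathbf 1_{K_i}$ and of all continuous functions converge to their integrals.
\end{itemize}
Let $Y$ be the projection of a $\sigma$-compact set of full measure consisting of such points.

Let $p=(x,t)$ be one of them and let $x'$ be exponentially asymptotic to $x$. By the H\"older condition, the maps $f_{f^nx}$ and $f_{f^nx'}$ have lifts $\tilde f_n$ and $\hat f_n$ that are exponentially close in the uniform norm. Let $(t_n)$ be an orbit of $(\tilde f_n)$ starting at a lift of $t$, and set $H_n(u)=\hat f_n(t_n+u)-t_{n+1}$. Then $H_n-G_n$ is exponentially small, and
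\[
F^n(x',t')=(f^nx',\,t_n+u_n)
\]
for an orbit $(u_n)$ of $(H_n)$. In particular, $d(F^n(x',t'),\Pi(p_n,u_n))\to0$.

For each $s\in S_0$, Lemma~\ref{lem:shadow} gives an orbit $(u_n^s)$ of $(H_n)$ with $u_n^s-\phi_s(p_n)\to0$. We may assume that $u^{s+1}_n=u^s_n+1$. The sets $A=\{s\in S_0:u_0^s\le u_0\}$ and $B=S_0\setminus A$ are then nonempty. Since the $H_n$ are increasing,
\begin{equation}\label{eq:band}
\phi_s(p_n)-o(1)\le u_n\le\phi_{s'}(p_n)+o(1)\qquad(s\in A,\ s'\in B).
\end{equation}
Averaging in $n$ gives $s\le s'$. So $a:=\sup A\le b:=\inf B$. Both belong to $S$, and $(a,b)\cap S=\emptyset$ because $S_0$ is dense in $S$.

By \eqref{eq:band}, $(u_n)$ is bounded. Every accumulation point of $\emp_n(x',t')$ is therefore $\Pi_*\hat\nu$ for an accumulation point $\hat\nu$ of $\frac1n\sum_{j<n}\delta_{(p_j,u_j)}$. The measure $\hat\nu$ projects to $\mu^0$, and it is $G$-invariant because $u_{n+1}-G_n(u_n)\to0$. For $s\in A$, $s'\in B$ and $\delta>0$, the compact set
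\[
\{(q,u):q\in K_i,\ \phi_s(q)-\delta\le u\le\phi_{s'}(q)+\delta\}
\]
is visited with lower frequency at least $1-1/i$, so its $\hat\nu$-measure is at least $1-1/i$. Hence $\hat\nu$ is carried by $\{\phi_s\le u\le\phi_{s'}\}$ for all such $s,s'$. By Lemma~\ref{lem:graphs}, its ergodic components are among $\hat\mu_a$ and $\hat\mu_b$. Thus $\Pi_*\hat\nu\in\Gamma([a,b])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each $m_i$ gives a curve $\Gamma_i$ and a set $Y_i$. Applying (H) to $\bigcup_iY_i$ proves the first statement. By Lemma~\ref{lem:curve}, the union of the curves lies within distance $\eps$ of a set $\cN$ of at most $r\lceil1/(2\eps)\rceil$ measures. So $\limsup_nW_1(\emp_n,\cN)\le\eps$ almost everywhere, and the reverse Fatou lemma concludes the proof.
\end{proof}

\section{A one-dimensional model}\label{sec:model}

Theorems~\ref{thm:smooth} and~\ref{thm:torus} come from one model. A point travels along a channel, away from a neutral fixed point, and carries a \emph{phase}. When it exits the channel, its phase becomes the position at which it enters again. We prescribe many periodic sequences of entrances and make them attracting by contracting the phase. Slow zones in the channel then give them different statistics.

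\subsection*{The channel}
For $k\ge2$, set
\[
v_k=2^{-k},\qquad b_k=2^{k^2},\qquad \ell_k=\frac{v_k}{4b_k+2},\qquad R_k=2k .
\]
We omit the index $k$ when it is fixed. The interval $J_k=[v,2v)$ is called \emph{level $k$}. Cut it into $4b+2$ half-open intervals of length $\ell$, named from right to left
\[
Z_1,\ D_1,\ Z_2,\ D_2,\ \dots,\ Z_{2b+1},\ D_{2b+1}.
\]
The $Z_j$ are the \emph{slow zones} and the $D_j$ are the \emph{docks}. Cut each dock into $q_k$ \emph{cells} of length $w_k=\ell_k/q_k$. Here $q_k$ is a multiple of $2^bR^{2b}$, so large that
\[
w_k\le\min\{w_{k-1},\ \ell_{k+1}^{\,k+1}\},\qquad\text{where } w_1:=\ell_2^2 .
\]

We define a vector field $\xi$ on $\R$. Let $\xi=0$ on $(-\infty,0]$ and $\xi=w_k$ on the docks of level $k$. On $[1/2,\infty)$ let $\xi$ be smooth and positive, equal to $w_1$ near $1/2$ and to $1$ on $[1,\infty)$, with $\int_{1/2}^1dy/\xi$ an integer.

For the slow zones, fix a smooth partition of unity $\beta_0,\beta_1,\beta_2$ on $[0,1]$, whose members equal $1$ on the first, middle and last fifth respectively. Rescale it to a slow zone $Z_j$ of level $k$ and put
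\[
\xi=w'\beta_0+w^*\beta_1+w''\beta_2\quad\text{on }Z_j .
\]
Here $w',w''\in\{w_k,w_{k-1}\}$ are the values already assigned to the left and to the right of $Z_j$, and $w^*\in(0,w_k]$ is determined by
\[
\int_{Z_j}\frac{dy}{\xi}=\tau_kR^j .
\]
The integers $\tau_k$ are large and will be chosen last. Note that $w^*\to0$ as $\tau_k\to\infty$. Whatever they are, $\|\xi\|_{C^r(J_k)}\le C_rw_{k-1}\ell_k^{-r}\to0$ as $k\to\infty$, for each $r$. So $\xi$ is $C^\infty$.

Let $\Xi^t$ be the flow of $\xi$. Each $y\in(0,2)$ is uniquely of the form $\Xi^{\theta-n}(1)$, with $n\ge0$ an integer and $\theta\in[0,1)$. We call $n$ the \emph{site} of $y$ and $\theta$ its \emph{phase}, and we also regard a site as an interval. All crossing times are integers. Hence $Z_j$ consists of $\tau R^j$ sites, and each cell is one site, on which the phase is the affine coordinate.

Let $W\subset(0,3/2]$ be the set of points with phase at most $1/2$. On $W$ define
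\[
g_-=\Xi^{-1},\qquad g_+=\Xi^1\ \text{ at the sites }n\ge1,\qquad g_+(1+\theta)=\theta\ \text{ at the site }0 .
\]
We call the last move an \emph{exit}.

\subsection*{Itineraries}
Fix $k$. For a word $\sigma\in\{0,1\}^b$ let
\[
I(\sigma)=\{2i-\sigma_i:1\le i\le b\}\subset\{1,\dots,2b\}.
\]
Share the cells of each of $D_1,\dots,D_{2b}$ equally among the $2^b$ words. Among the cells owned by $\sigma$, select $R^{2b-j}$ cells of $D_j$ for each $j\in I(\sigma)$. Define a successor map $c\mapsto c'$ that permutes the selected cells in a single cycle and sends the other cells owned by $\sigma$ into this cycle.

By contraction, the equations $z_c=\min c+wz_{c'}$ have a unique solution. Thus $z_c$ is a point of $c$ whose phase is $z_{c'}$. Since $z_{c'}\in[v,2v]$ and $v\le1/4$, the interval
\[
A_c=[z_c-vw/2,\ z_c+vw/2]
\]
lies in the interior of $c$. Choose a smooth vector field $X_k$ on the interval of phases $[0,1]$, supported in the interior of $J_k$, with $X_k(\theta)=z_c-\theta$ on every $A_c$.

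Let $E_\sigma$ be the set of points of $D_1\cup\dots\cup D_{2b}$ whose phase lies in $A_c$ for some cell $c$ owned by $\sigma$. These sets are disjoint subsets of $W$, and their length is
\begin{equation}\label{eq:mass}
|E_\sigma|=2^{-b}(2b\ell)^2v\ge2^{-b}v^3/9 .
\end{equation}
The points $z_c$, the fields $X_k$ and the sets $E_\sigma$ do not depend on the numbers $\tau_k$.

\subsection*{Two dynamics}
Some sites of each level will be called \emph{active}. Let $g_0\colon\R\to\R$ be the map that preserves every site, changes the phase by the time-$\delta_k$ map of $X_k$ at the active sites of level $k$, and is the identity elsewhere. It preserves $W$. Put $L_k=\log(1/w_k)$. We use two versions of the model.

\smallskip
\noindent\textbf{(D)} The active sites of level $k$ are those contained in the middle fifth of $Z_1$, and $\delta_k$ is $L_k$ divided by their number. The dynamics is $y_{i+1}=g_+(g_0(y_i))$.

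\smallskip
\noindent\textbf{(R)} The only active site of level $k$ is the rightmost cell of $D_1$. We take $\delta_k>0$ so small that $\|g_0-\id\|_{C^k}\le2^{-k}$ on this cell. Then $g_0$ is a $C^\infty$ diffeomorphism. Next, choose a decreasing sequence $\eta_k\in(0,1/2)$ with
\begin{equation}\label{eq:eta}
\eta_kw_k^{-k}\to0,\qquad 8\eta_k\lceil2L_k/\delta_k\rceil\le1/36 .
\end{equation}
Let $\eta$ vanish on $(-\infty,0]$, equal $\eta_2$ on $[1/4,\infty)$, pass from $\eta_{k+1}$ to $\eta_k$ by a rescaled smooth step on $[v_k-w_k/3,v_k]$ for $k\geq2$, and be locally constant elsewhere. By \eqref{eq:eta}, $\eta$ is $C^\infty$. The site just to the left of $v_k$ is $[v_k-w_k,v_k)$, and its right half misses $W$. Hence $\eta=\eta_k$ on $W\cap J_k$. The dynamics is the Markov chain that moves from $y\in W$ to
\[
g_+(y),\quad g_-(y),\quad g_0(y)\qquad\text{with probabilities}\qquad\frac{1+\eta(y)}3,\quad\frac{1-\eta(y)}3,\quad\frac13 .
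\]
These probabilities depend only on the site of $y$.

\smallskip
In both versions, a trajectory is stopped if it leaves $W$.

\begin{proposition}\label{prop:model}
Suppose that the $\tau_k$ increase fast enough. For every $k$, every $\sigma$ and every $y_0\in E_\sigma$, the following holds in version {\rm(D)}, and holds with probability at least $1/2$ in version {\rm(R)}: the trajectory stays in $W$ forever and
\begin{equation}\label{eq:freq}
\liminf_{n\to\infty}\frac1n\#\{i<n:y_i\in Z_j\}\ge\frac{1-1/k}{b}\qquad\text{for all }j\in I(\sigma).
\end{equation}
Moreover, given $\omega$ as in Theorem~\ref{thm:torus}, the $\tau_k$ can be chosen in version {\rm(D)} so that $g_0$ is a $C^{1+\omega}$ diffeomorphism, $C^\infty$ outside $0$.
\end{proposition}

\begin{proof}
Put $\rho_k=(1-\eta_k)/(1+\eta_k)$. In version (R) we require
\begin{equation}\label{eq:tau}
\rho_k^{\tau_k}\le(1-\rho_{k+1})/2\qquad\text{for all }k.
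\end{equation}
A \emph{passage} is a piece of trajectory up to and including the next exit. During a passage, the site evolves independently of the phase. In version (R) it is a nearest-neighbor walk with drift toward the exit, so every passage ends almost surely.

Let $c_0$ be the cell containing $y_0$, let the phase of $y_0$ lie in $A_{c_1}$, and put $c_{i+1}=c_i'$ for $i\geq1$. The \emph{ideal} site process is the concatenation of independent passages started at $c_0,c_1,c_2,\dots$. Let $t_i$ be the total time for which $X_k$ acts during the $i$-th of them.

\smallskip
\emph{Step 1: the trajectory follows the ideal process.} Suppose that the $i$-th passage starts in $c_{i-1}$ with phase $z_{c_i}+e_i\in A_{c_i}$. The phase stays in $A_{c_i}\subset J_k$, where the fields of the other levels vanish. At the exit it equals $z_{c_i}+e^{-t_i}e_i$. So the next passage starts in the cell $c_i$, with phase $z_{c_{i+1}}+e^{L-t_i}e_i$. Therefore the trajectory follows the ideal process forever, provided that
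\begin{equation}\label{eq:contract}
t_1+\dots+t_n\ge nL\qquad\text{for all }n\geq1.
\end{equation}
In version (D), each passage crosses all the active sites of level $k$, so $t_i=L$.

In version (R), each passage visits the active cell. At each visit, $g_0$ is applied with probability $1/3$. For the visit to be the last one, the walk must step into $Z_1$ and cross it without returning. By the gambler's ruin formula and \eqref{eq:tau}, this has probability at most
\[
\frac23\cdot\frac{1-\rho_k}{1-\rho_k^{\tau_k}}\le\frac83\,\eta_k .
\]
So $g_0$ is applied there fewer than $K$ times with probability at most $8\eta_kK$. By \eqref{eq:eta}, each of the independent events $\{t_i<2L\}$ has probability at most $1/36$. If \eqref{eq:contract} fails at $n$, more than $n/2$ of the first $n$ events occur. Thus \eqref{eq:contract} fails with probability at most $\sum_{n\ge1}2^n36^{-n/2}=1/2$.

\smallskip
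\emph{Step 2: the duration of a passage.} Consider a passage started at a site $n_0$ of $D_j$, $j\le2b$. Below, $O(1)$ denotes quantities bounded independently of $\tau_k,\tau_{k+1},\dots$. Let $\bar\sG=1$ in version (D) and $\bar\sG=3/(2\eta_k)$ in version (R). We claim that
\begin{equation}\label{eq:passage}
\mathbb E(\text{duration})\le\bar\sG\tau(R+\dots+R^j)+O(1),\qquad
\mathbb E(\text{time in }Z_j)\ge\bar\sG\tau R^j-O(1).
\end{equation}
There are $\tau(R+\dots+R^j)+O(1)$ sites $n\le n_0$, so this is clear in version (D).

In version (R), let $p_n^\pm$ be the probability of $g_\pm$ at the site $n$, and put $r_n=p_n^-/p_n^+$. Let $\sG(n)$ be the expected time spent at $n$, which is finite, and let $\varphi(n)=p_n^+\sG(n)$. Counting the crossings between the sites $n$ and $n+1$ gives
\[
\varphi(0)=1,\qquad\varphi(n+1)=r_n\varphi(n)+\mathbf 1_{\{n<n_0\}} .
\]
For $n\le n_0$ we have $r_n\le\rho_k$ and $p_n^+\ge(1+\eta_k)/3$. Hence $\varphi(n)\le1/(1-\rho_k)$ and $\sG(n)\le\bar\sG$. If $n\le n_0$ is the $i$-th site of level $k$ from the right, then $\varphi(n)\ge1+\rho_k+\dots+\rho_k^{i-1}$, that is, $\sG(n)\ge\bar\sG(1-\rho_k^i)$. This proves the second inequality in \eqref{eq:passage}.

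For the first one, it remains to bound
\[
\sum_{n>n_0}\sG(n)\le3\varphi(n_0)\Sigma(n_0),\qquad\text{where }\Sigma(n):=\sum_{i\ge0}r_nr_{n+1}\cdots r_{n+i-1}.
\]
Let $n$ be a site of any level $l$ lying to the right of the last slow zone of that level, and let $n'$ be the rightmost site of level $l+1$. Then
\[
\Sigma(n)\le(1-\rho_l)^{-1}+\rho_l^{\tau_l}\,\Sigma(n').
\]
The same holds for the sums truncated at any given site. Downward induction on $l$ and \eqref{eq:tau} give $\Sigma(n)\le2/(1-\rho_l)$. So the sum over $n>n_0$ is $O(1)$, and \eqref{eq:passage} follows.

\smallskip
\emph{Step 3: frequencies.} After its first two passages, the ideal process consists of independent, identically distributed cycles. A cycle contains $R^{2b-j}$ passages from $D_j$ for each of the $b$ indices $j\in I(\sigma)$. By \eqref{eq:passage}, its expected duration is at most $\bar\sG\tau bR^{2b}(1-1/R)^{-1}+O(1)$. Its expected time in each $Z_j$, $j\in I(\sigma)$, is at least $\bar\sG\tau R^{2b}-O(1)$. Since $R=2k$, the ratio of the second quantity to the first exceeds $(1-1/k)/b$ when $\tau_k$ is large in terms of the previous choices. The strong law of large numbers gives \eqref{eq:freq}.

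\smallskip
\emph{Step 4: regularity in version {\rm(D)}.} The active sites of level $k$ have length $w^*$, and for large $\tau_k$ there are at least $\ell/(10w^*)$ of them. So $\delta_k=O(w^*)$. Let $h_k$ be equal to $g_0-\id$ on $J_k$ and to $0$ elsewhere. It is smooth, with $|h_k'|\le C_kw^*$ and $|h_k''|\le C_k$, where $C_k$ does not depend on $\tau_k$. Since $\omega(u)/u\to\infty$, for large $\tau_k$ we get $|h_k'|\le2^{-k}$ and
\[
|h_k'(y)-h_k'(y')|\le C_k\min\{|y-y'|,2w^*\}\le2^{-k}\omega(|y-y'|).
\]
Summing over $k$ concludes the proof.
\end{proof}

\section{A lower bound for the emergence}

We keep the notation $v,b,\ell$ of level $k$, and use the norm $\|\cdot\|_1$ on $\R^{2b}$.

\begin{lemma}\label{lem:criterion}
Let $F\colon M\to M$ be continuous and let $a>0$. Suppose that for every large $k$ there are an $(a\ell)^{-1}$-Lipschitz map $\Psi\colon M\to[0,1]^{2b}$ and disjoint sets $\hat E_\sigma$, $\sigma\in\{0,1\}^b$, with $\Leb(\hat E_\sigma)\ge a2^{-b}v^3$, such that for $p\in\hat E_\sigma$ every $\mu\in\acc(\emp_n(p))$ satisfies
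\begin{equation}\label{eq:crit}
\int\Psi_j\,d\mu\ge\frac ab\quad\text{for }j\in I(\sigma),\qquad\sum_{j\notin I(\sigma)}\int\Psi_j\,d\mu\le\frac a8 .
\end{equation}
Then $\ord(F)\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal K_\sigma$ be the set of measures satisfying \eqref{eq:crit}. Suppose that $\sigma$ and $\sigma'$ differ in at least $b/4$ places, and let $\mu\in\mathcal K_\sigma$, $\mu'\in\mathcal K_{\sigma'}$. Summing over $j\in I(\sigma)\setminus I(\sigma')$ gives $\|\int\Psi\,d\mu-\int\Psi\,d\mu'\|_1\ge a/4-a/8$. Hence $W_1(\mu,\mu')\ge a^2\ell/8$.

By Hoeffding's inequality, a Hamming ball of radius $b/4$ contains at most $2^be^{-b/8}$ words. So a given measure is at distance less than $a^2\ell/16$ from at most that many sets $\mathcal K_\sigma$. If $\#\cN\le e^{b/8}/2$, at least half of the sets $\mathcal K_\sigma$ are therefore at distance at least $a^2\ell/16$ from $\cN$. By Fatou's lemma,
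\[
\liminf_{n\to\infty}\int W_1(\emp_n,\cN)\,d\Leb\ge\frac{a^3v^3\ell}{32}=:2\eps_k .
\]
Thus $\cE(F)(\eps)>e^{b_k/8}/2$ for $\eps\le\eps_k$. We conclude because $\log b_k$ and $-\log\eps_{k+1}$ are both equal to $k^2\log2+O(k)$.
\end{proof}

The maps $\Psi$ will be built from the functions
\[
\psi_j(y)=\max\{0,\ 1-2\operatorname{dist}(y,Z_j)/\ell\},\qquad1\le j\le2b .
\]
They satisfy $\psi_j=1$ on $Z_j$ and $\sum_j\psi_j\le1$, and $\psi=(\psi_j)_j$ is $(2/\ell)$-Lipschitz.

Let $I_1=[0,\Xi^{-1}(3/2)]$ and $I_2=[1,3/2]$. These intervals are disjoint and cover $W$. Fix an increasing $C^\infty$ diffeomorphism $\hat g_+$ of $\R$ with
\begin{equation}\label{eq:ghat}
\hat g_+=\Xi^1\ \text{ on }(-\infty,0]\cup I_1,\qquad\hat g_+(y)=y+3\ \text{ on }I_2,\qquad\hat g_+(y)=y+4\ \text{ on }[2,\infty).
\end{equation}
On $W$ it agrees with $g_+$ modulo $4$.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
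We use version (D). The restriction of $\hat g_+\circ g_0$ to $[-1,3]$ induces a degree two local diffeomorphism $T$ of $\R/4\Z$, with the required regularity. By \eqref{eq:mass} and \eqref{eq:freq}, Lemma~\ref{lem:criterion} applies with $\Psi=\psi$ and $\hat E_\sigma=E_\sigma$. This proves (i).

For (ii), regard $T$ as a map from $I_1\cup I_2$ to $[0,3/2]$, and put $\gamma=\frac12\min\{1,\min T'\}$. Let $A$ be a hyperbolic automorphism of $\T^2$ with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. Take linear coordinates $(y,z)$ near $0$, along the unstable and stable directions, scaled so that $\mathcal R=[-1,3]\times[-2,2]$ embeds in $\T^2$.

Replace $A$ by a large power. Since long unstable segments are nearly dense, there are intervals $[c_1,c_1+2/\Lambda]\subset[0,1/2]$ and $[c_2,c_2+2/\Lambda]\subset[1,3/2]$, and numbers $|d_i|\le1/2$, such that
\[
A(y,z)=(\Lambda(y-c_i),\ z/\Lambda+d_i)\qquad\text{on }[c_i,c_i+2/\Lambda]\times[-1,1].
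\]
As $\Lambda$ is large, $\Lambda^{-1}<\gamma$, and there is a $C^{1+\omega}$ diffeomorphism $h$ of $[-1,3]$, equal to the identity near the endpoints, with $h=c_i+T/\Lambda$ on $I_i$ and $h'\ge\gamma/\Lambda$ everywhere. Let $\chi\colon\R\to[0,1]$ be smooth, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define
\[
H(y,z)=\big(y+\chi(z)(h(y)-y),\ z\big)\ \text{ on }\mathcal R,\qquad H=\id\ \text{ elsewhere},\qquad B=A\circ H .
\]

The diffeomorphism $B$ preserves the unstable direction of $A$, and its derivative in that direction is at least $\gamma$. On the quotient it acts by $\Lambda^{-1}<\gamma$. By Lemma~\ref{lem:triangular}, $B$ has a dominated splitting $E^s\oplus E^c$ with $E^s$ contracted. For large $n$, the product $F=A^n\times B$ is thus partially hyperbolic on $\T^4$, with one-dimensional center.

On $I_i\times[-1,1]$ we have $B(y,z)=(T(y),z/\Lambda+d_i)$. So orbits starting in $E_\sigma\times[-1,1]$ remain in $W\times[-1,1]$, and their first coordinate follows $T$. Lemma~\ref{lem:criterion} applies with $\hat E_\sigma=\T^2\times E_\sigma\times[-1,1]$ and $\Psi=\chi(z)\psi(y)$, extended by zero.
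\end{proof}

\section{A smooth attractor with circle center leaves}

We now use version (R). We first simulate it with circle diffeomorphisms, and then realize the resulting random walk as an attractor.

\subsection*{A random walk by circle diffeomorphisms}
Let $\hat g_-$ be a $C^\infty$ diffeomorphism of $\R$ equal to $\Xi^{-1}$ on $(-\infty,3/2]$ and to the identity on $[2,\infty)$. With $\hat g_+$ as in \eqref{eq:ghat}, consider the five maps
\[
\hat g_+,\qquad\hat g_-,\qquad g_0,\qquad y\mapsto y+4,\qquad y\mapsto y-4 .
\]
At the point $y$ we choose among them with probabilities
\[
\tfrac1{10}(1,1,1,6,1)\ \text{ if }y\le-2,\qquad\tfrac15(1+\eta,1-\eta,1,1,1)\ \text{ if }-1\le y\le2,\qquad\tfrac1{10}(1,1,1,1,6)\ \text{ if }y\ge3 .
\]
Identify $\R$ with an arc of $\Sone$ by the flow of a smooth vector field that is positive on this arc and zero outside. The five maps are translations near each end of $\R$, so they extend by the identity to $C^\infty$ diffeomorphisms of $\Sone$. Extend the probabilities to smooth functions on $\Sone$ with sum $1$ and values in $[1/10,6/10]$.

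A point of $[0,3/2]+4n$ has \emph{address} $n$. At a nonzero address, each of the five maps is a translation by $0$ or $\pm4$. The address moves toward $0$ with probability $6/10$, and away from $0$ with probability at most $2/10$. So the walk comes back to address $0$ without changing its position modulo $4$, after a time with exponential tail. At a point of $W$, the first three maps perform a step of the chain (R), except that an exit lands at address $1$. Hence this walk is the chain (R) with delays that have uniformly exponential tails.

Choose $K\geq1$ such that the derivatives of the five circle maps lie in $[K^{-1},K]$. Let $m$ be a multiple of $5$ with $\Lambda:=2m+3>3K$. List each of the five maps $m/5$ times, as $f_1,\dots,f_m$, and let $\kappa_i(y)$ be five times the probability of the corresponding map. Then
\[
\kappa_i\colon\Sone\to[1/2,3],\qquad\sum_{i=1}^m\kappa_i=m,
\]
and the walk applies $f_i$ with probability $\kappa_i(y)/m$. Put $f_0=\id$, $\kappa_0=1$ and $L_i=(1+\kappa_i)/(2m)$ for $0\le i\le m$.

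\subsection*{The manifold}
We glue a \emph{central box} $Q=(0,1)\times\Sone\times(-1,1)$ and $2m+1$ \emph{handles} $O$, $H_i^+$, $H_i^-$, $1\le i\le m$. These are the \emph{pieces}. Each has coordinates $(x,y,z)$, and we call $y$ the \emph{height}. The handle $H_i^\pm$ is $\{0\le x\le L_i(y),\ |z|<1\}$, and $O$ is defined in the same way with $L_0=1/m$. The left and right ends of a handle have \emph{types}: $(0,0)$ for $O$, $(0,i)$ for $H_i^+$ and $(i,0)$ for $H_i^-$.

For the handles $H$, choose increasing affine maps $a_H$ that send $[-1,1]$ to pairwise disjoint subintervals of $(-1,1)$. Prolong each handle $H$, of length $L(y)$, slightly beyond its ends, and identify the prolongations with parts of $Q$ by
\begin{align*}
(x,y,z)&\sim\big(1+x/\kappa_i(y),\ f_i(y),\ a_H(z)\big)&&\text{for }x<0,\text{ if the left end has type }i,\\
(L(y)+x,y,z)&\sim\big(x/\kappa_i(y),\ f_i(y),\ a_H(z)\big)&&\text{for }x>0,\text{ if the right end has type }i .
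\end{align*}
The result is an open $3$-manifold $U$. The same formulas prolong the coordinates of $Q$ a little into each handle.

\subsection*{The map}
Each piece will be stretched along a word in the letters $Q_i$, $O_i$ and $H_i^\pm$:
\begin{align*}
Q&\ \mapsto\ Q_0\,(H_1^+Q_1H_1^-Q_0)\cdots(H_m^+Q_mH_m^-Q_0), & H_i^+&\ \mapsto\ O_0\,Q_0\,H_i^+\,Q_i\,O_i,\\
O&\ \mapsto\ O_0\,Q_0\,O_0\,Q_0\,O_0, & H_i^-&\ \mapsto\ O_i\,Q_i\,H_i^-\,Q_0\,O_0 .
\end{align*}
At height $y$, give the letters $Q_i$, $O_i$ and $H_i^\pm$ the lengths $\kappa_i(y)$, $\kappa_i(y)/m$ and $L_i(y)$. The word of each piece is then exactly $\Lambda$ times as long as the piece:
\[
1+\sum_{i=1}^m(2L_i+\kappa_i+1)=\Lambda,\qquad 2+\frac3m=\Lambda L_0,\qquad\Big(1+\frac1m\Big)(1+\kappa_i)+L_i=\Lambda L_i .
\]

Fix a smooth function $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For a piece $P$, we define $\Theta_P(X,y,z)\in U$ for $X$ between $0$ and the length of its word. Suppose that $X$ lies in a letter, at distance $x$ from its beginning.
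\begin{itemize}
\item If the letter is $H_i^\pm$, take the point $(x,y,z)$ of that handle.
\item If the letter is $O_i$, take the point $(x/\kappa_i(y),f_i(y),z)$ of $O$.
\item If the letter is $Q_i$, put $x'=x/\kappa_i(y)$ and take the point
\[
\big(x',\ f_i(y),\ (1-\beta(x'))\,a_H(z)+\beta(x')\,a_{H'}(z)\big)
\]
of $Q$. Here $H$ and $H'$ are the handles of the preceding and following letters. At the two ends of the word of $Q$, the missing handle is taken to be $O$.
\end{itemize}
At each junction, the two formulas differ exactly by the gluing map. So $\Theta_P$ is a $C^\infty$ local diffeomorphism.

Fix $0<\lambda<K^{-1}$ and define $F_0\colon U\to U$ by
\[
F_0(x,y,z)=\Theta_Q(\Lambda x,y,\lambda z)\ \text{ on }Q,\qquad F_0(x,y,z)=\Theta_H(\Lambda x,y,\lambda a_H(z))\ \text{ on a handle }H .
\]
The word of a handle begins with $O_i$, where $i$ is the type of its left end, and ends with $O_{i'}$, where $i'$ is the type of its right end. Hence, in the prolonged coordinates of $Q$, all these formulas read
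\[
(1+x,y,z)\mapsto(1+\Lambda x,\ y,\ a_O(\lambda z))\qquad\text{and}\qquad(x,y,z)\mapsto(\Lambda x,\ y,\ a_O(\lambda z))
\]
near the right and left faces of $Q$, respectively. Thus $F_0$ is a $C^\infty$ local diffeomorphism. Its image is relatively compact because $\lambda<1$.

Let $V_0\subset U$ be a compact submanifold whose interior contains $\overline{F_0(U)}$ and the box $[0,1]\times\Sone\times a_O([-1/2,1/2])$. Let $\iota\colon V_0\to\R^7$ be an embedding with $|\iota|\le1/2$, and let $\mathbb D$ be the closed unit ball of $\R^7$. Set
\[
V=V_0\times\mathbb D,\qquad F(p,\zeta)=(F_0(p),\ \iota(p)+\lambda'\zeta).
\]
Distinct points of $V_0$ with the same image under $F_0$ are uniformly far apart. So, for small $\lambda'\in(0,\lambda)$, the map $F$ is an embedding of $V$ into its interior.

\begin{lemma}\label{lem:ph}
The map $F$ satisfies items {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:smooth}.
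\end{lemma}

\begin{proof}
For $F$ and for the gluing maps, the new height depends only on $y$, and the new $x$ depends only on $(x,y)$. So the bundles $\{dx=dy=0\}\subset\{dy=0\}$ are well defined and invariant. We compute rates in the coordinates of the pieces, whose norms are uniformly equivalent to a Riemannian one.

On the first bundle, $DF$ is triangular with diagonal entries at most $\lambda<K^{-1}$. It multiplies $dx$, on the quotient of the second bundle by the first, by at least $\Lambda/3>K$. It multiplies $dy$ by a factor in $[K^{-1},K]$. Applying Lemma~\ref{lem:triangular} over $\cA$, first inside $\{dy=0\}$, then modulo $\{dx=dy=0\}$, and then inside the resulting center-stable bundle, gives (i).

For (ii), take a full orbit $(x_n,y_n,z_n,\zeta_n)_{n\in\Z}$ in $\cA$ and record the letter used at each step. Keep these letters and let $y_0$ vary in $\Sone$. Each $y_n$ is then a diffeomorphism of $y_0$ with derivative at most $K^{|n|}$. The other coordinates are determined by relations
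\[
x_n=\frac{X_n(y_n)+s_n(y_n)\,x_{n+1}}{\Lambda},\qquad z_{n+1}=\lambda_nz_n+u_n(x_n,y_n),\qquad\zeta_{n+1}=\lambda'\zeta_n+\iota(x_n,y_n,z_n).
\]
Here $0<\lambda_n\le\lambda$, the function $s_n$ is one of the $\kappa_i$, and $X_n$, $u_n$ belong to a finite family of smooth functions. We solve the first relation from the future and the other two from the past. Since $3K/\Lambda<1$ and $\lambda K<1$, the resulting series converge in $C^1$, with uniform bounds.

We obtain a $C^1$ circle in $\cA$ through the given point. These circles form an invariant family. Their tangent vectors grow at most like $K^{|n|}$ in both time directions, so they lie in $E^c$.
\end{proof}

\begin{lemma}\label{lem:markov}
Fix $(y,z,\zeta)$ and choose $x$ uniformly in $(0,1)$. Along the orbit of the point $(x,y,z,\zeta)$ over $Q$, the pair formed by the piece and the height is a Markov chain. At its visits to $Q$, the height performs the walk that applies $f_i$ with probability $\kappa_i/m$, with idle steps. The time between two effective steps has a uniformly exponential tail, given the past.
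\end{lemma}

\begin{proof}
The evolution of the piece, of $x$ and of $y$ does not involve $z$ or $\zeta$. At fixed height, $F_0$ stretches the $x$-interval of a piece affinely over its word. So $x$ remains uniform given the past letters, and each letter is chosen with probability proportional to its length.

From $Q$, the orbit can reach the height $f_i(y)$ directly, through the letter $Q_i$. It can also enter $H_i^\pm$ and leave it through $Q_i$ or $O_i$ rather than $Q_0$ or $O_0$. The probability that $f_i$ is applied before the next visit to $Q$ is therefore
\[
\frac{\kappa_i}\Lambda+\frac{2L_i}\Lambda\cdot\frac{\kappa_i}{1+\kappa_i}=\frac{m+1}{\Lambda}\cdot\frac{\kappa_i}{m}.
\]
With the remaining probability, which does not depend on $y$, the step is idle. Finally, from any handle the orbit moves to $Q$ in one iterate with probability $2m/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
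By Lemma~\ref{lem:ph}, only (iii) remains. Fix a large $k$, and regard $\psi$ as a function on $\Sone$. Define $\Psi=\psi(y)$ over $Q$. Over a handle of length $L(y)$ whose ends have types $(i,i')$, define
\[
\Psi=\big(1-x/L(y)\big)\,\psi(f_i(y))+\big(x/L(y)\big)\,\psi(f_{i'}(y)).
\]
Then $\Psi$ is continuous on $V$, it is $O(1/\ell)$-Lipschitz, and $\sum_j\Psi_j\le1$.

Start over $Q$ with height $y_0\in E_\sigma$ and with $x$ uniformly distributed. Put $t_0=0$. After time $t_r$, wait until one of $\hat g_+,\hat g_-,g_0$ is applied at address $0$, and let $t_{r+1}$ be the first subsequent visit to $Q$ at address $0$. By Lemma~\ref{lem:markov}, the heights $y_r$ at the times $t_r$ form the chain (R), as long as they stay in $W$. Given the past, $t_{r+1}-t_r$ has a uniformly exponential tail. In particular, its conditional mean is at most a constant $K_0$ independent of $k$, and its conditional variance is bounded.

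Let $Z=\bigcup_{j\in I(\sigma)}Z_j$. By Proposition~\ref{prop:model} and the strong law for martingales, the following holds with probability at least $1/2$: the sequence $(y_r)$ satisfies \eqref{eq:freq}, and
\[
n\le t_n\le K_0n+o(n),\qquad\sum_{r<n,\ y_r\notin Z}(t_{r+1}-t_r)\le\frac{K_0}{k}\,n+o(n).
\]

Suppose that $y_r\in Z_j$. Then $\Psi_j=1$ at time $t_r$. During $[t_r,t_{r+1})$, every height that enters the formula for $\Psi$ either has nonzero address or is within $w_{k-1}<\ell/2$ of $y_r$. So $\Psi_{j'}=0$ during this period for all $j'\neq j$. On the event above, every accumulation point $\mu$ of the empirical measures thus satisfies
\[
\int\Psi_j\,d\mu\ge\frac{1-1/k}{K_0\,b}\quad\text{for }j\in I(\sigma),\qquad\sum_{j\notin I(\sigma)}\int\Psi_j\,d\mu\le\frac{K_0}k .
\]

Let $\hat E_\sigma$ be the set of points over $Q$, with height in $E_\sigma$, for which these inequalities hold. Recall that $V_0$ contains $[0,1]\times\Sone\times a_O([-1/2,1/2])$. By Fubini's theorem and \eqref{eq:mass}, $\Leb(\hat E_\sigma)$ is at least a fixed multiple of $2^{-b}v^3$. So Lemma~\ref{lem:criterion} applies with a small $a>0$, and $\ord(F)\ge1$.
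\end{proof}

Theorem~\ref{thm:high} follows from Theorem~\ref{thm:smooth} and from Theorem~\ref{thm:torus} with $\omega(u)=u\log(1/u)$ near $0$.

\end{document}
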